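# Commuting pairs in finite reductive Lie algebras: a uniform formula, and characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feit and Fine counted commuting pairs of matrices over a finite field. Fulman and Guralnick extended this to unitary Lie algebras, to symplectic Lie algebras in odd characteristic, and to nilpotent pairs. We prove one formula that contains all these results and holds for every connected reductive group in very good characteristic, including the exceptional and twisted types. In characteristic two we prove product formulas for commuting pairs and for commuting nilpotent pairs in all symplectic and orthogonal Lie algebras. This completes both enumerations for the linear, unitary, symplectic and orthogonal Lie algebras over every finite field.

## 1. Introduction

Let $G$ be a connected reductive group defined over $\mathbb F_q$, of characteristic $p$, with Frobenius map $F$ and Lie algebra $\mathfrak g$. Let $C(G)$ be the number of ordered commuting pairs in $\mathfrak g^F$. Let $C^{\rm nil}(G)$ be the number of those in which both elements are nilpotent. To treat both at once we write
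$$C_a(G)=\begin{cases}C(G),&a=q^2,\\ C^{\rm nil}(G),&a=1.\end{cases}$$
Put $(x)_m=(1-x)(1-x^2)\cdots(1-x^m)$ and, using Euler's identity,
$$\mathcal E(w)=\sum_{r\ge0}\frac{w^r}{(q^{-2})_r}=\prod_{l\ge0}\frac1{1-wq^{-2l}}.$$

### Previous results

Feit and Fine [FF] computed $C(GL_n)$. See [BM] for a motivic version and [BCFH] for asymptotics. Fulman and Guralnick [FG] found product formulas for $C$ and $C^{\rm nil}$ for $GL_n$, for $GU_n$, and for $Sp_{2n}$ with $q$ odd. They remarked that their method would handle orthogonal groups for odd $q$, without carrying this out. They left the symplectic and orthogonal groups in characteristic two open.

May and Yang [MY] recently determined $C(Sp_{2n})$ for even $q$. They write the generating function as an Euler product, whose local factors are evaluated using the normal forms of nilpotent orbits. Roman [Ro] found the dimensions of the two commuting varieties of $\mathfrak{sp}_{2n}$ in characteristic two. Fulman, Guralnick and Stong [FGS] solved the related problem of counting adjoint orbits of classical groups.

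I know of no earlier formula for a general reductive group or for the exceptional types. In characteristic two, I know of none for the orthogonal Lie algebras or for nilpotent pairs in $\mathfrak{sp}_{2n}$.

### New results

A *Levi subgroup* of $G$ is the centralizer $L$ of a torus. Write $\mathfrak l$ for its Lie algebra, $L'$ for its derived group, $Z_L$ for its connected centre, and $z_L=\dim Z_L$. Stabilizers such as $G_x$ are taken reduced, and $\mathfrak g_x=\ker(\operatorname{ad}x)$.

Call $x\in\mathfrak l$ *distinguished* if $Z_L$ is a maximal torus of $L_x$. We do not require $x$ to be nilpotent. For $F$-stable $L$, let $D(L)$ be the set of $F$-stable distinguished $L$-orbits in $\mathfrak l$, and let $d(L)$ be the number of nilpotent orbits in $D(L)$. Put $\delta(x)=\dim\mathfrak g_x-\dim G_x$.

Following Herpel [He], $p$ is *pretty good* for $G$ if, for every set $\Psi$ of roots, the character lattice modulo $\mathbb Z\Psi$ and the cocharacter lattice modulo $\mathbb Z\Psi^\vee$ have no $p$-torsion. Very good primes are pretty good, and pretty good primes are good. Every prime is pretty good for $GL_n$ and $GU_n$.

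**Theorem A.** *In the following sums, $L$ runs over all $F$-stable Levi subgroups of $G$, not up to conjugacy.*

1. *In every characteristic,*
$$C(G)=\sum_L q^{z_L}|L'^F|\sum_{\mathcal O\in D(L)}q^{\delta(\mathcal O)}.$$
2. *If $p$ is pretty good for $G$, then*
$$C(G)=\sum_L d(L)\,q^{2z_L}\,|L'^F|,\qquad C^{\rm nil}(G)=\sum_L d(L)\,|L'^F|.$$

For example, $SL_2$ has $q^2$ maximal tori stable under $F$. For odd $q$ the theorem gives $C(SL_2)=q^4+(q^3-q)$.

Section 3 turns part 2 into a sum over the Weyl group. It shows that both counts are polynomials in $q$ that do not depend on $p$. It also recovers the formulas of [FF] and [FG], and evaluates the orthogonal and exceptional types. Part 1 gives $SL_n$ and $SU_n$ in all characteristics.

**Theorem B.** *Let $q$ be even and $a\in\{q^2,1\}$. Then*
$$\sum_{n\ge0}\frac{C_a(Sp_{2n})}{|Sp_{2n}(q)|}u^n=\prod_{i\ge1}\frac{\mathcal E(aq^{2\lceil i/2\rceil-3}u^i)}{1-aq^{i-1}u^i},\tag{B1}$$
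$$\sum_{n\ge0}\frac{C_a(SO^{\pm}_{2n})}{|Sp_{2n}(q)|}u^n=\prod_{i\ge1}\mathcal E(aq^{-2\lceil i/2\rceil-1}u^i),\tag{B2}$$
$$\sum_{n\ge0}\frac{C_a(SO_{2n+1})}{q^{2n}|Sp_{2n}(q)|}u^n=\frac1{1-u/q}\prod_{i\ge1}\mathcal E(aq^{-2\lceil i/2\rceil-1}u^i).\tag{B3}$$
*The terms with $n=0$ are $1$.*

Here $SO_N$ is the smooth connected orthogonal group. The symplectic denominator in (B2) is intended. The case $a=q^2$ of (B1) is a closed product for the series studied in [MY]. The proof of Theorem B uses no classification of symplectic or orthogonal orbits.

**Corollary C.** *Work over $\overline{\mathbb F}_2$, and let $N\ge3$ and $n=\lfloor N/2\rfloor$.*

1. *The commuting variety of $\mathfrak{so}_N$ is reducible, of dimension $\dim\mathfrak{so}_N+n+\lfloor n/2\rfloor$. It has two components of this dimension if $N\equiv3\pmod4$, and one otherwise.*
2. *The nilpotent commuting variety has dimension $\dim\mathfrak{so}_N+n$ for odd $N$, and $\dim\mathfrak{so}_N+2\lfloor n/2\rfloor-1$ for even $N$. It has one component of this dimension.*

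For the remaining groups, such as exceptional groups in bad characteristic and spin groups in characteristic two, Theorem A(1) holds but we do not evaluate it.

## 2. Proof of Theorem A

We attach to an element the centralizer of a maximal torus of its stabilizer, as in Bala–Carter theory. The key step is to sum over all $F$-stable choices of this torus.

**Lemma 2.1.** *Let $H$ be a connected linear algebraic group over $\mathbb F_q$, with a maximal torus $S$.*

1. *$H$ has $q^{\dim H-\dim C_H(S)}$ maximal tori stable under $F$.*
2. *$(\operatorname{Lie}H)^F$ has $q^{\dim H-\dim S}$ nilpotent elements.*

*Proof.* For reductive $H$ these are theorems of Steinberg [Ca, Theorem 3.4.1] and Springer [Sp]. In general, let $U$ be the unipotent radical of $H$.

The maximal tori of $H$ above a given $F$-stable maximal torus of $H/U$ form one $U$-orbit. By Lang's theorem this orbit contains an $F$-stable torus, which we may call $S$. Its stabilizer $N_U(S)=C_U(S)$ is connected. So the orbit contains $q^{\dim U-\dim C_U(S)}$ tori stable under $F$. Since $\dim C_H(S)=\dim S+\dim C_U(S)$, part 1 follows.

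An element of $\operatorname{Lie}H$ is nilpotent exactly when its image in $\operatorname{Lie}(H/U)$ is nilpotent. This gives part 2, as in [FG]. ∎

**Lemma 2.2.** *If $L$ is an $F$-stable Levi subgroup and $\mathcal O\in D(L)$, then*
$$\sum_{x\in\mathcal O^F}q^{\dim L_x}=q^{z_L}|L'^F|.$$

*Proof.* By Lang's theorem $\mathcal O^F$ is nonempty. For each $x\in\mathcal O^F$, the connected group $L_x^\circ/Z_L$ has no nontrivial torus, so it is unipotent. Hence
$$|(L_x^\circ)^F|=|Z_L^F|\,q^{\dim L_x-z_L}=:h,$$
and $h$ does not depend on $x$.

Fix $x$ and put $A=L_x/L_x^\circ$. By Lang's theorem, the $L^F$-orbits on $\mathcal O^F$ correspond to the $F$-conjugacy classes of $A$. The orbit corresponding to a class $\mathcal K$ has stabilizer of order $h|A|/|\mathcal K|$. Summing the orbit sizes gives $|\mathcal O^F|=|L^F|/h$. Now use $|L^F|=|Z_L^F|\,|L'^F|$. ∎

**Proof of part 1.** Fix $x\in\mathfrak g^F$. We claim that $S\mapsto C_G(S)$ is a bijection from the maximal tori of $G_x$ to the Levi subgroups $L$ such that $x$ is a distinguished element of $\mathfrak l$.

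Let $S$ be a maximal torus of $G_x$ and let $L=C_G(S)$. Then $x\in\mathfrak g^S=\mathfrak l$, so $S\subseteq Z_L\subseteq G_x$. By maximality $S=Z_L$, and $x$ is distinguished in $\mathfrak l$.

Conversely, let $x$ be distinguished in $\mathfrak l$. A torus of $G_x$ containing $Z_L$ lies in $C_G(Z_L)=L$, so it equals $Z_L$. This proves the claim.

The bijection commutes with $F$, and $C_{G_x}(S)=L_x$. Applying Lemma 2.1(1) to $G_x^\circ$ gives
$$q^{\dim G_x}=\sum_{\substack{L=F(L)\\ x\text{ distinguished in }\mathfrak l}}q^{\dim L_x}.\tag{1}$$
Since $|\mathfrak g_x^F|=q^{\delta(x)+\dim G_x}$, summing over $x$ yields
$$C(G)=\sum_L\sum_{\mathcal O\in D(L)}q^{\delta(\mathcal O)}\sum_{x\in\mathcal O^F}q^{\dim L_x}.$$
Lemma 2.2 finishes the proof. ∎

**Proof of part 2.** In pretty good characteristic, centralizers of closed subgroup schemes of $G$ are smooth [He, Theorem 1.1]. Apply this to the height-one subgroup scheme attached to the restricted subalgebra generated by $x$. We get $\mathfrak g_x=\operatorname{Lie}G_x$, so $\delta=0$.

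Let $x=s+e$ be the Jordan decomposition of $x\in\mathfrak l$. We claim that $x$ is distinguished if and only if $s\in\operatorname{Lie}Z_L$ and $e$ is distinguished. If $s\in\operatorname{Lie}Z_L$, then $L_x=L_e$. So it suffices to show that $s\in\operatorname{Lie}Z_L$ when $x$ is distinguished.

Choose a maximal torus $T$ of $L$ with $s\in\mathfrak t=\operatorname{Lie}T$. Let $\Psi$ be the set of roots $\alpha$ of $L$ with $d\alpha(s)=0$. Then
$$x\in\mathfrak l_s=\mathfrak t\oplus\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha.$$
The torus $(\bigcap_{\alpha\in\Psi}\ker\alpha)^\circ$ fixes $x$ and contains $Z_L$, so it equals $Z_L$. As $X^*(T)/\mathbb Z\Psi$ has no $p$-torsion, the space $\bigcap_{\alpha\in\Psi}\ker d\alpha$ has dimension $z_L$. It therefore equals $\operatorname{Lie}Z_L$. It contains $s$, which proves the claim.

Consequently $|D(L)|=q^{z_L}d(L)$, and part 1 gives the formula for $C(G)$.

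By Lemma 2.1(2), $\mathfrak g_x^F$ has $q^{\dim G_x-\operatorname{rank}G_x}$ nilpotent elements. Every $L$ occurring in (1) has $z_L=\operatorname{rank}G_x$. Summing over nilpotent $x$ gives
$$C^{\rm nil}(G)=\sum_L q^{-z_L}\sum_{\substack{\mathcal O\in D(L)\\ \text{nilpotent}}}\ \sum_{x\in\mathcal O^F}q^{\dim L_x}=\sum_Ld(L)|L'^F|.\qquad∎$$

## 3. Evaluating the uniform formula

### 3.1 A sum over the Weyl group

Fix an $F$-stable maximal torus $T$, with Weyl group $W$. On $Y=X_*(T)\otimes\mathbb R$ the map $F$ acts as $q\varphi$, where $\varphi$ has finite order. The Levi subgroups $L\supseteq T$ correspond to the intersections of root hyperplanes, via $Y_L=X_*(Z_L)\otimes\mathbb R$.

If $\sigma=w\varphi$ stabilizes $Y_L$, let $d_\sigma(L)$ be the number of $wF$-stable distinguished nilpotent orbits of $L$.

**Proposition 3.1.** *If $p$ is pretty good for $G$, then*
$$\frac{C_a(G)}{|G^F|}=\frac1{|W|}\sum_{\sigma\in W\varphi}\ \sum_{\substack{L\supseteq T\\ \sigma Y_L=Y_L}}\frac{d_\sigma(L)\,a^{z_L}}{\det(q-\sigma\mid Y_L)}.\tag{2}$$

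*Proof.* Let $T_w$ be an $F$-stable maximal torus obtained by twisting $T$ by $w$. Let $f$ be a $G^F$-invariant function on the $F$-stable maximal tori. The standard classification of these tori and their normalizers [Ca, §3.3] gives
$$\sum_{S}|S^F|f(S)=\frac{|G^F|}{|W|}\sum_{w\in W}f(T_w).$$
Applied to $L$ with $f=1$, this says $|L^F|=\sum_{S\subseteq L}|S^F|$. Hence Theorem A(2) becomes
$$C_a(G)=\sum_S|S^F|\sum_{L=F(L)\supseteq S}\frac{d(L)a^{z_L}}{|Z_L^F|}.$$
Apply the first identity again, now to $G$, and use $|Z_L^{wF}|=\det(q-w\varphi\mid Y_L)$. ∎

In good characteristic, distinguished nilpotent orbits correspond to classes of distinguished parabolic subgroups. This is the Bala–Carter–Pommerening theorem; see [Ja, §4] and [Ca, §5.9]. So $d_\sigma(L)$ depends only on the root system and on $\sigma$.

By (2), for a fixed root datum and a fixed $\varphi$, the count $C_a(G)$ is one rational function of $q$ for all pretty good $p$. It takes integer values at infinitely many integers, so it is a polynomial.

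If the root system of $G$ is irreducible, then $L$ has at most one factor not of type $A$. The distinguished diagrams of that factor are invariant under its diagram automorphisms, and type $A$ has only one distinguished nilpotent orbit. In this case $d_\sigma(L)$ is the total number of distinguished nilpotent orbits of $L$.

For a finite group $\Gamma$ acting on $\mathbb R^z$, put
$$[\Gamma]=\frac1{|\Gamma|}\sum_{w\in\Gamma}\frac{a^z}{\det(q-w)}.$$
For a reflection group with degrees $d_1,\dots,d_z$, Molien's theorem gives
$$[\Gamma]=\prod_{j=1}^z\frac{aq^{d_j-1}}{q^{d_j}-1}.$$
For split $G$ with irreducible root system, grouping (2) by conjugacy classes of Levi subgroups gives
$$\frac{C_a(G)}{|G^F|}=\sum_{L/\text{conjugacy}}d(L)\,[N_G(L)/L],\tag{3}$$
where $N_G(L)/L$ acts on $Y_L$.

### 3.2 Linear and unitary groups

Write $GL_n^+=GL_n$ and $GL_n^-=GU_n$, and similarly $SL_n^\epsilon$. Here $\varphi=\epsilon$. By Molien's theorem for $\prod_iS_{m_i}$, the Levi subgroups with $m_i$ blocks of size $i$ contribute $\prod_i(a/q)^{m_i}/(\epsilon/q)_{m_i}$ to (2). Euler's identity gives
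$$\Phi_a^\epsilon(u):=\sum_{n\ge0}\frac{C_a(GL_n^\epsilon)}{|GL^\epsilon_n(q)|}u^n=\prod_{i\ge1}\prod_{l\ge0}\frac1{1-\epsilon^laq^{-l-1}u^i}.$$
These are the four linear and unitary formulas of [FF] and [FG].

**Proposition 3.2.** *For every $q$ we have $C^{\rm nil}(SL_n^\epsilon)=C^{\rm nil}(GL_n^\epsilon)$ and*
$$\sum_{n\ge0}\frac{C(SL_n^\epsilon)}{|GL_n^\epsilon(q)|}u^n=q^{-2}\,\Phi^\epsilon_{q^2}(u)+(1-q^{-2})\,\Phi^\epsilon_{q^2}(u^p).$$

*Proof.* Nilpotent matrices have trace zero, which gives the first statement.

Let $L$ be an $F$-stable Levi subgroup of $SL_n^\epsilon$ with block sizes $n_1,\dots,n_r$, so that $z_L=r-1$. A distinguished element $x$ has a single Jordan block in each block of $L$. Its eigenvalues $s_j$ satisfy $\sum n_js_j=0$. The trace vanishes on the centralizer of $x$ in $\mathfrak{gl}_n$ exactly when $p$ divides every $n_j$.

If $p$ divides every $n_j$, then $|D(L)|=q^r$ and $\delta=1$. Otherwise $|D(L)|=q^{r-1}$ and $\delta=0$. So $L$ contributes $q^{2r}|L'^F|$ or $q^{2r-2}|L'^F|$, respectively, to Theorem A(1).

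The corresponding Levi subgroup of $GL_n^\epsilon$ contributes $q^{2r}|L'^F|$ to $C(GL_n^\epsilon)$. Those with all block sizes divisible by $p$ have generating function $\Phi_{q^2}^\epsilon(u^p)$. ∎

### 3.3 Symplectic and orthogonal groups for odd $q$

Let $B_r$ be the group of signed permutations of $r$ coordinates, and let $\chi$ be the product of the signs. The $\chi$-semi-invariant polynomials are the invariants multiplied by the product of the coordinates. So Molien's theorem gives, for $\eta\in\{0,1\}$,
$$\frac1{|B_r|}\sum_{w\in B_r}\frac{\chi(w)^\eta a^r}{\det(q-w)}=\frac{(aq^{-1-\eta})^r}{(q^{-2})_r}.\tag{4}$$
Put $\Pi_a(u)=\prod_{i\ge1}\mathcal E(au^i/q)$.

The Levi subgroups of $Sp_{2n}$ are $Sp_{2m}\times\prod_i GL_i^{m_i}$, with $N_G(L)/L=\prod_i B_{m_i}$. Here $d(L)$ is the number of partitions of $m$ into distinct parts. So (3) and (4) give the generating function $\Pi_a(u)\prod_i(1+u^i)$. This recovers both symplectic formulas of [FG].

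Let $o(N)$ be the number of partitions of $N$ into distinct odd parts, with $o(0)=1$. For $N\neq2$ this is the number of distinguished nilpotent orbits of $SO_N$ [Ja, §4].

**Proposition 3.3.** *Let $q$ be odd and $n\ge1$. Then*
$$\frac{C_a(SO_{2n+1})}{|SO_{2n+1}(q)|}=[u^n]\ \Pi_a(u)\sum_{m\ge0}o(2m+1)u^m,$$
$$\frac{C_a(SO^\pm_{2n})}{|SO^\pm_{2n}(q)|}=[u^n]\Big(\Pi_a(u)\sum_{m\ge0}o(2m)u^m\ \pm\prod_{i\text{ odd}}\mathcal E(au^i/q^2)\prod_{i\text{ even}}\mathcal E(au^i/q)\Big).$$

*Proof.* The first formula follows as in the symplectic case, using the Levi subgroups $SO_{2m+1}\times\prod_i GL_i^{m_i}$.

For $SO_{2n}^\pm$ we have $W\varphi=\{w\in B_n:\chi(w)=\pm1\}$. So the average in (2) is the average over $B_n$ with weight $1\pm\chi$.

The $B_n$-orbits of Levi subgroups are represented by $SO_{2m}\times\prod_i GL_i^{m_i}$ with $m\ne1$. Since $o(2)=0$, we may ignore the restriction $m\neq 1$. The stabilizer of $Y_L$ acts on it through $\prod_i B_{m_i}$. By (4), the weight $1$ gives the first summand.

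If $m>0$, a sign change in the $SO_{2m}$ block fixes $Y_L$ pointwise, so the weight $\chi$ contributes zero. If $m=0$, then $\chi$ descends to the character of $\prod_i B_{m_i}$ that equals $\chi^i$ on $B_{m_i}$. Now (4) gives the second summand. ∎

### 3.4 Exceptional groups

The data in (3) are known: see [Ca, §§5.9, 13.1] and [Ho]. We record the result of inserting them, for split $G$ in good characteristic.

Each symbol $\Gamma$ in the table stands for $[\Gamma]$, and a Dynkin type means its Weyl group. Juxtaposition means direct product, and $T$ is the trivial group acting on a line. We write $\overline\Gamma=\langle\Gamma,-1\rangle$.

| $G$ | $C_a(G)/\lvert G^F\rvert$ |
|---|---|
| $G_2$ | $G_2+2A_1+2$ |
| $F_4$ | $F_4+2B_3+2G_2+B_2+A_1^2+5A_1+4$ |
| $E_6$ | $E_6+A_5+B_3T+(A_2\wr S_2)+A_2A_1+A_2T+B_2T+G_2+2A_2+3A_1T+2A_1+3T+3$ |
| $E_7$ | $E_7+D_6+B_4A_1+\overline{A_5}+F_4+2B_3A_1+\overline{A_3T}+4B_3+G_2A_1+2A_1^3+\overline{A_2T}+2G_2+2B_2+6A_1^2+\overline{T^2}+12A_1+6$ |
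| $E_8$ | $E_8+E_7+B_6+\overline{E_6}+B_5+F_4A_1+\overline{A_5}+2F_4+B_4+2B_3A_1+(G_2\wr S_2)+\overline{A_4}+4B_3+3G_2A_1+2B_2A_1+\overline{A_2T}+5G_2+5B_2+7A_1^2+18A_1+11$ |

The coefficients in the five rows sum to $5,16,21,45,70$, the numbers of nilpotent orbits. For ${}^2E_6$, replace $\det(q-w)$ by $\det(q+w)$. For example,
$$C(G_2)=q^{16}+2q^{15}+2q^{14}-2q^{12}-2q^9-2q^8+2q^6,$$
$$C^{\rm nil}(G_2)=2q^{14}+2q^{13}-q^{12}-2q^8-2q^7+2q^6.$$
The leading term $d(G)q^{\dim G}$ of $C^{\rm nil}(G)$ agrees with Premet's description of the components of the nilpotent commuting variety [Pr].

## 4. Proof of Theorem B

From now on $K=\mathbb F_q$ has characteristic two. Let $\beta$ be a nondegenerate alternating form on $V=K^{2n}$. Then
$$\mathfrak{sp}(V)=\{x:\beta(\cdot,x\,\cdot)\text{ is symmetric}\},\qquad \mathfrak{so}(V)=\{x:\beta(\cdot,x\,\cdot)\text{ is alternating}\}.$$
To see the second description, let $Q$ be a quadratic form with polar form $\beta$. If $\varepsilon^2=0$, then $Q(v+\varepsilon xv)=Q(v)+\varepsilon\beta(v,xv)$. So the Lie algebra of $SO(Q)$ lies in the displayed space, and the dimensions agree. In particular, $SO_{2n}^+$ and $SO_{2n}^-$ have the same Lie algebra over $K$.

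The plan is to fix $x$ and let the form vary. Apart from nondegeneracy and nilpotency, all conditions then become linear.

### 4.1 Random pairs of matrices

Let $X,Y\in\{\mathsf A,\mathsf S\}$, meaning alternating or symmetric. Let $b,c$ be independent uniformly random $m\times m$ matrices over $K$ of types $X,Y$. Define
$$P_X(z)=\sum_{m\ge0}\frac{\Pr(b\text{ invertible})}{(q^{-1})_m}z^m,$$
$$N_{XY}(z)=\sum_{m\ge0}\frac{\Pr(b\text{ invertible},\ b^{-1}c\text{ nilpotent})}{(q^{-1})_m}z^m.$$

**Lemma 4.1.** *We have*
$$P_{\mathsf A}=\mathcal E(z^2),\qquad P_{\mathsf S}=(1+z)\mathcal E(z^2)=\frac{\mathcal E(z^2/q^2)}{1-z},$$
$$N_{\mathsf{AA}}=N_{\mathsf{AS}}=\mathcal E(z^2/q),\qquad N_{\mathsf{SS}}=\frac{\mathcal E(z^2/q^3)}{1-z/q}.$$

*Proof.* Put $\pi_r=\prod_{j=1}^r(1-q^{1-2j})$. A symmetric $m\times m$ matrix is invertible with probability $\pi_{\lceil m/2\rceil}$. For an alternating matrix the probability is the same if $m$ is even, and zero if $m$ is odd [Mac]. Since
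$$\pi_{\lceil m/2\rceil}/(q^{-1})_m=1/(q^{-2})_{\lfloor m/2\rfloor},$$
the formulas for $P_X$ follow.

For $N_{XY}$ we use the Fitting decomposition, a standard device for counting nilpotent matrices (compare [BGS]). Define $I_{XY}$ like $N_{XY}$, but with the event that $b$ and $c$ are both invertible.

The operator $b^{-1}c$ is self-adjoint for $b$. So its Fitting decomposition $K^m=V_0\oplus V_1$ is orthogonal for both $b$ and $c$. There are $|GL_m(q)|/(|GL_j(q)||GL_{m-j}(q)|)$ decompositions with $\dim V_0=j$.

The total number of pairs $(b,c)$ is $q^{m^2+\kappa m}$, where $\kappa$ depends only on $X$ and $Y$. So in each of the three series, the coefficient of $z^m$ is the number of relevant pairs divided by $q^{\kappa m}|GL_m(q)|$. Therefore
$$P_X=N_{XY}\,I_{XY}.$$

The $q$-binomial theorem [An, Theorem 2.1] states that
$$\sum_{r\ge0}\frac{\prod_{j=0}^{r-1}(1-\alpha q^{-2j})}{(q^{-2})_r}w^r=\frac{\mathcal E(w)}{\mathcal E(\alpha w)}.$$
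It gives
$$I_{\mathsf{AA}}=I_{\mathsf{AS}}=\sum_{r\ge0}\frac{\pi_rz^{2r}}{(q^{-2})_r}=\frac{\mathcal E(z^2)}{\mathcal E(z^2/q)}.$$
Adding the terms with $m$ odd gives
$$I_{\mathsf{SS}}=\frac{\mathcal E(z^2)}{\mathcal E(z^2/q)}+z(1-q^{-1})\frac{\mathcal E(z^2)}{\mathcal E(z^2/q^3)}=(1+z)(1-z/q)\frac{\mathcal E(z^2)}{\mathcal E(z^2/q^3)}.$$
Dividing $P_X$ by $I_{XY}$ proves the lemma. ∎

### 4.2 Forms on modules

Let $M$ be a finite $K[t]$-module. Call a $K$-bilinear form $\beta$ on $M$ *balanced* if $\beta(tv,w)=\beta(v,tw)$. Consider three spaces of balanced forms:

- $S(M)$, the symmetric ones;
- $A(M)$, the alternating ones;
- $A_0(M)$, the alternating ones with $\beta(v,tv)=0$ for all $v$.

Put
$$\Omega(M)=\begin{cases}A(M)\times S(M)&\text{if }G_n=Sp_{2n},\\ A_0(M)\times A(M)&\text{if }G_n=SO^\pm_{2n}.\end{cases}$$
Let $\Omega^*(M)$ consist of the pairs $(\beta,\gamma)\in\Omega(M)$ with $\beta$ nondegenerate.

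**Lemma 4.2.** *Summing over isomorphism classes of finite $K[t]$-modules,*
$$\sum_{n\ge0}\frac{C(G_n)}{|Sp_{2n}(q)|}u^n=\sum_M\frac{|\Omega^*(M)|}{|\operatorname{Aut}M|}u^{\dim M/2}.\tag{5}$$
*The same holds for $C^{\rm nil}$ if we require that $t$, and the operator $y$ defined by $\gamma=\beta(\cdot,y\,\cdot)$, be nilpotent.*

*Proof.* The group $GL(V)$ is transitive on nondegenerate alternating forms, with stabilizer $Sp_{2n}(q)$. Consider triples $(\beta,x,y)$, where $\beta$ is such a form and $(x,y)$ is a commuting pair in its Lie algebra. The coefficient of $u^n$ on the left is the number of triples divided by $|GL(V)|$.

Fix $x$, making $V$ a module $M$. Then $x$ lies in the Lie algebra of $\beta$ exactly when $\beta\in A(M)$, respectively $\beta\in A_0(M)$. Given this, $y$ commutes with $x$ exactly when $\gamma=\beta(\cdot,y\,\cdot)$ is balanced. So the triples with this $x$ correspond to $\Omega^*(M)$.

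Finally, $|GL(V)|/|\operatorname{Aut}M|$ operators $x$ give a module isomorphic to $M$. ∎

### 4.3 Nilpotent modules

Let $M=\bigoplus_j(K[t]/t^{\lambda_j})e_j$, where $\lambda_1\ge\lambda_2\ge\cdots$. Let $m_i$ be the number of parts equal to $i$, and put $\nu=\sum_j(j-1)\lambda_j$. It is standard that
$$|\operatorname{Aut}M|=q^{2\nu+|\lambda|}\prod_i(q^{-1})_{m_i},\qquad \operatorname{End}M/\operatorname{rad}\cong\prod_i\operatorname{Mat}_{m_i}(K).$$

A balanced form is specified by the free coordinates
$$\beta^{(h)}_{jk}=\beta(t^he_j,e_k),\qquad 0\le h<\min(\lambda_j,\lambda_k).$$
It is symmetric exactly when $\beta^{(h)}_{jk}=\beta^{(h)}_{kj}$ for all $h,j,k$.

In characteristic two, a symmetric form is alternating exactly when its Gram matrix has zero diagonal. Apply this to $\beta$ and to $\beta(\cdot,t\,\cdot)$, using the basis $t^he_j$. Inside $S(M)$, the space $A(M)$ is cut out by $\beta_{jj}^{(h)}=0$ for even $h$. The space $A_0(M)$ is cut out by $\beta_{jj}^{(h)}=0$ for all $h$. Hence
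$$\dim S(M)=\nu+|\lambda|,\qquad \dim A(M)=\nu+\sum_j\lfloor\lambda_j/2\rfloor,\qquad \dim A_0(M)=\nu.$$
It follows that
$$\frac{|\Omega(M)|}{|\operatorname{Aut}M|}u^{|\lambda|/2}=\prod_i\frac{z_i^{m_i}}{(q^{-1})_{m_i}},\qquad z_i=\begin{cases}q^{\lfloor i/2\rfloor}u^{i/2}&\text{(symplectic)},\\ q^{-\lceil i/2\rceil}u^{i/2}&\text{(orthogonal)}.\end{cases}\tag{6}$$

Define the *leading matrices* of $\beta$ by $\beta_i=(\beta_{jk}^{(i-1)})_{\lambda_j=\lambda_k=i}$. Thus $\beta_i$ has size $m_i\times m_i$.

**Lemma 4.3.** *A balanced form $\beta$ is nondegenerate if and only if every $\beta_i$ is invertible. In that case, if $\gamma=\beta(\cdot,y\,\cdot)$ is balanced, then $y$ is nilpotent if and only if every $\beta_i^{-1}\gamma_i$ is nilpotent.*

*Proof.* Let $\omega$ be the balanced form with $\omega_{jj}^{(\lambda_j-1)}=1$ and all other coordinates zero. It is nondegenerate. So every balanced form is $\omega(\cdot,b\,\cdot)$ for a unique $b\in\operatorname{End}M$. Its leading matrices are the components of the image of $b$ in $\prod_i\operatorname{Mat}_{m_i}(K)$.

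Invertibility and nilpotency can be tested modulo the radical. If $\beta,\gamma$ correspond to $b,c$, then $y=b^{-1}c$. Both statements follow. ∎

Choose $(\beta,\gamma)$ uniformly in $\Omega(M)$. By the coordinate description, all the leading matrices are independent and uniformly distributed, with the following types.

| Types of $(\beta_i,\gamma_i)$ | $i$ odd | $i$ even |
|---|---|---|
| symplectic | $(\mathsf A,\mathsf S)$ | $(\mathsf S,\mathsf S)$ |
| orthogonal | $(\mathsf A,\mathsf A)$ | $(\mathsf A,\mathsf S)$ |

Now sum over the multiplicities $m_i$, using (6) and Lemmas 4.1–4.3. The generating function for $C^{\rm nil}$ in the symplectic case is
$$\prod_{j\ge1}N_{\mathsf{AS}}(z_{2j-1})N_{\mathsf{SS}}(z_{2j})=\prod_{j\ge1}\frac{\mathcal E(q^{2j-3}u^{2j-1})\,\mathcal E(q^{2j-3}u^{2j})}{1-q^{j-1}u^j}.$$
In the orthogonal case it is $\prod_i\mathcal E(z_i^2/q)$. This proves (B1) and (B2) for $a=1$.

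Let $R(q,u)$ be the part of (5) in which $t$ is nilpotent and $y$ is unrestricted. The same argument, with $P_X$ in place of $N_{XY}$, gives
$$R(q,u)=\begin{cases}\displaystyle\prod_{i\ge1}\frac{\mathcal E(q^{2\lceil i/2\rceil-2}u^i)}{1-q^iu^i}&\text{(symplectic)},\\[3mm] \displaystyle\prod_{i\ge1}\mathcal E(q^{-2\lceil i/2\rceil}u^i)&\text{(orthogonal)}.\end{cases}\tag{7}$$

### 4.4 Arbitrary modules

Distinct primary components of $M$ are orthogonal for every balanced form. So (5) factors over the monic irreducible polynomials $f\in K[t]$. We identify each factor by the usual trace argument, which is also used in [MY].

Let $M$ be $f$-primary, with $d=\deg f$. Let $s+e$ be the Jordan decomposition of the action of $t$. Then $K'=K[s]\cong\mathbb F_{q^d}$, and $M$ is a $K'$-vector space with a nilpotent operator $e$.

Since $s$ and $e$ are polynomials in $t$, the balanced forms are exactly the forms $\beta=\operatorname{Tr}_{K'/K}\circ\beta'$. Here $\beta'$ is a uniquely determined $K'$-bilinear form, balanced for $e$. The form $\beta'$ is symmetric, or nondegenerate, exactly when $\beta$ is.

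The same holds for being alternating. Indeed, $\beta(\xi v,\xi v)=\operatorname{Tr}(\xi^2\beta'(v,v))$ for $\xi\in K'$, and every element of $K'$ is a square.

If $\beta$ is alternating, then $\beta(v,sv)=0$. So $\beta\in A_0(M)$ exactly when $\beta(\cdot,e\,\cdot)$ is also alternating. By the previous paragraph, this holds exactly when $\beta'(\cdot,e\,\cdot)$ is alternating.

Thus the factor at $f$ is $R(q^d,u^d)$. By (7), $R(q,u)$ is a product of factors $(1-q^hu^i)^{-1}$, over a multiset of pairs $(h,i)$ that does not depend on $q$. Unique factorization in $K[t]$ gives
$$\prod_f\big(1-(q^hu^i)^{\deg f}\big)^{-1}=(1-q^{h+1}u^i)^{-1}.$$
All series here have nonnegative coefficients, so the products may be rearranged. Raising each $h$ by one in (7) proves (B1) and (B2) for $a=q^2$.

### 4.5 Odd dimension

The natural module of $SO_{2n+1}$ is $V\oplus Kr$, where $r$ spans the radical of the polar form $\beta$. The group fixes $r$. Comparing dimensions as before gives
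$$\mathfrak{so}_{2n+1}=\{X:Xr=0,\ \beta(v,Xv)=0\text{ for all }v\}.$$
Its elements are the pairs $(x,f)\in\mathfrak{so}(V)\times V^*$, acting on $V$ by $v\mapsto xv+f(v)r$. Such an element is nilpotent exactly when $x$ is.

The elements $(x,f)$ and $(y,g)$ commute exactly when $[x,y]=0$ and $fy=gx$. The image of $(f,g)\mapsto fy-gx$ is the annihilator of $\ker x\cap\ker y$. So a commuting pair $(x,y)$ has $q^{2n}|\ker x\cap\ker y|$ commuting lifts. Therefore
$$C_a(SO_{2n+1})=q^{2n}\sum_{v\in V}\#\{(x,y)\in\mathfrak{so}(V)^2:[x,y]=0,\ xv=yv=0\},$$
where $x,y$ are required to be nilpotent if $a=1$.

Let $v\ne0$ and put $\mathfrak h=\{x\in\mathfrak{so}(V):xv=0\}$. Each $x\in\mathfrak h$ maps $V$ into $v^\perp$, a space of dimension $2n-1$ with radical $Kv$. So restriction to $v^\perp$ is a Lie homomorphism $\mathfrak h\to\mathfrak{so}_{2n-1}$. Moreover, $x$ is nilpotent exactly when its restriction is.

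This homomorphism is injective, because an alternating form of rank at most one is zero. It is bijective, because $\mathfrak h$ corresponds to the alternating forms on $V/Kv$ and so has dimension $\binom{2n-1}2$. Hence
$$C_a(SO_{2n+1})=q^{2n}\big(C_a(SO^\pm_{2n})+(q^{2n}-1)\,C_a(SO_{2n-1})\big).$$

Let $d_n$ and $b_n$ be the coefficients of $u^n$ on the left sides of (B2) and (B3). Since $|Sp_{2n}(q)|=q^{2n-1}(q^{2n}-1)|Sp_{2n-2}(q)|$, the recursion reads
$$b_n=d_n+b_{n-1}/q.$$
With $b_0=d_0=1$, this proves (B3) and completes the proof of Theorem B. ∎

For example, for even $q$ the theorem gives
$$C(SO_3)=2q^4-q^2,\qquad C(SO_4^\pm)=q^9+q^8-q^5,$$
$$C(Sp_4)=q^{14}+2q^{13}-q^{10}-2q^9+q^8.$$

## 5. Proof of Corollary C

For a partition $\mu$, let $\ell(\mu)$ be its number of parts and $\operatorname{ev}(\mu)$ its number of even parts. Expand (B2) and (B3), using $|Sp_{2n}(q)|=q^{2n^2+n}(q^{-2})_n$. This gives
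$$C_a(SO_N)=q^{\dim\mathfrak{so}_N+n}\,(q^{-2})_n\sum_\mu\frac{q^{\operatorname{ev}(\mu)}(aq^{-2})^{\ell(\mu)}}{\prod_i(q^{-2})_{m_i(\mu)}}.$$
The sum is over $|\mu|=n$ if $N=2n$, and over $|\mu|\le n$ if $N=2n+1$. By the Lang–Weil estimates, the leading term as $q\to\infty$ gives the dimension and the number of components of that dimension.

For $a=q^2$ we maximize $\operatorname{ev}(\mu)$, and the maximum is $\lfloor n/2\rfloor$. For even $n$ it is attained only by $(2^{n/2})$. For odd $n$ it is attained by $(2^{(n-1)/2},1)$, and also by $(2^{(n-1)/2})$ when $N$ is odd.

For $a=1$ we maximize $\operatorname{ev}(\mu)-2\ell(\mu)$. For odd $N$ the unique maximizer is the empty partition. For even $N$ it is $(n)$, with value $-1$ if $n$ is even and $-2$ if $n$ is odd.

It remains to prove reducibility. All roots of $SO_N$ have nonzero differential, so $\dim\mathfrak g_x=n$ on a nonempty open subset of $\mathfrak g=\mathfrak{so}_N$. Over this subset the commuting variety is a vector bundle of rank $n$. Its closure is a component of dimension $\dim\mathfrak{so}_N+n$, which is less than the maximum when $n\ge2$. For $N=3$ there are two components of maximal dimension. ∎
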